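\documentclass[a4paper,12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{bm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{The Limits of Peer Selection with Friends and Enemies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A planner has one grant for $n$ agents and would like it to reach a needy one. The agents all know who is needy, but each cares only about herself, her friends and her enemies. Bloch, Dutta and Dziubi\'nski gave sufficient conditions for the existence of an efficient, dominant strategy incentive compatible (DSIC) mechanism when the planner knows one kind of relationship, and left their necessity open. We settle this question. If the planner knows the impartial pairs, their condition is necessary. If she knows the enemies or the friends, it is not. We weaken it, characterize existence for mechanisms that use only reports on neediness, and prove that existence is EXPTIME-complete, so that no condition checkable in polynomial time can be necessary and sufficient. If she knows no relationships, we show that the smallest worst-case probability of failing to select a needy agent is of order $1/\log n$. A harmonic random dictatorship is asymptotically within a factor two of every DSIC mechanism, and is asymptotically optimal among ordinal mechanisms that always select someone.
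\end{abstract}

\section{Introduction}

We study the selection problem of Bloch, Dutta and Dziubi\'nski \cite{bdd}. A planner wishes to give a grant to a needy member of a group. The members know who is needy and the planner does not. Every member would like the grant for herself. Failing that, she wants it to go to a friend and not to an enemy, and need plays no part in her preferences. The planner looks for a probabilistic mechanism that is \emph{dominant strategy incentive compatible} (DSIC) and \emph{efficient}, in the sense that it selects a needy agent whenever there is one.

Suppose first that the planner knows one of the three networks of impartials, enemies and friends. Theorems 1--3 of \cite{bdd} give an efficient DSIC mechanism in each case under an intersection condition. For impartials, every two agents must have a common impartial. For enemies, there must be a ``sink'' $k$ such that $k$ and any two other agents have a common enemy, and similarly for friends. Whether these conditions are necessary is left open there.

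We answer this question in all three cases. The condition for impartials is necessary (Theorem~\ref{th:I}). The other two are not: the sink can be replaced by a spanning tree, and this strictly enlarges the class of networks (Theorem~\ref{th:tree}). For mechanisms that use only reports on neediness, as the three mechanisms of \cite{bdd} do, we give a necessary and sufficient condition (Theorem~\ref{th:dual}). It is a linear program of exponential size, and our main result shows that this is unavoidable. Whether or not reports on relationships may be used, the existence problem is EXPTIME-complete (Theorem~\ref{th:hard}). Hence \emph{no} condition that can be checked in polynomial time characterizes existence. This conclusion rests on no unproved hypothesis.

We then turn to a planner who knows no relationships. Efficiency is now impossible \cite[Theorem 4]{bdd}. If agents are needy independently with probability $q$, the two second-best mechanisms of \cite{bdd} have worst-case failure probability at least $(1-q)^2$, however large the group. We show that the optimal worst-case failure probability tends to zero, and lies between
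\[
(1-o(1))\frac{\ln(1/q)}{\ln n}\qquad\text{and}\qquad(2+o(1))\frac{\ln(1/q)}{\ln n}
\]
(Theorem~\ref{th:rate}). The constant is exactly $1$ over networks in which each agent has at most two kinds of relationships. Over all networks it is exactly $2$ for mechanisms that always select someone and do not rely on the intensity of preferences (Theorem~\ref{th:two}). Both second-best mechanisms of \cite{bdd} are of this kind.

Two questions remain open. We do not determine the constant for unrestricted mechanisms on unrestricted networks. Nor do we characterize existence when the planner knows all three networks at once, which \cite{bdd} does under structural balance. Our constructions apply in that case, but our necessity and hardness proofs do not.

\section{Related Literature}

The closest paper is \cite{bdd}, from which we take the model and the idea of a sink. It builds on the work on impartial selection of Alon et al.\ \cite{alon} and Holzman and Moulin \cite{hm}, where agents care only about their own selection. Conditions that ask for a suitable third party for each pair of candidates appear in Amor\'os \cite{amoros} for biased juries and in Bloch and Olckers \cite{bo} for networks of observation. Makihara \cite{makihara} characterizes the networks of observation that allow robust implementation when the good has positive externalities.

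Niemeyer and Preusser \cite{np} prove that finding an optimal deterministic mechanism with peer information is NP-hard, and use this to argue that optimal mechanisms have no simple description. We use complexity for the same purpose. In our problem the input is only a graph, the question is existence, and lotteries are allowed. Our reduction starts from a succinct form of the path systems of Cook \cite{cook}. The inequality in Theorem~\ref{th:dual} is of the kind studied in the foundations of quantum theory under the names local orthogonality and consistent exclusivity; see Ac\'in et al.\ \cite{acin}.

Our second-best mechanism is a point voting scheme in the sense of Barber\`a \cite{barbera}. Harmonic weights were used by Boutilier et al.\ \cite{boutilier} to approximate utilitarian welfare. The argument with adjacent swaps in Lemma~\ref{lem:small} is adapted from Gibbard \cite{gibbard}.

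\section{The Model}

The set of agents is $V=\{1,\ldots,n\}$, with $n\ge2$. A \emph{network} $G$ makes each pair of agents friends, enemies or impartials. We write $F_i$, $E_i$ and $I_i$ for the friends, enemies and impartials of $i$. A \emph{state} consists of a network and a set $N\subseteq V$ of needy agents, and the type of $i$ is $(N,F_i,E_i)$.

The planner knows the sets $I_i$, or the sets $E_i$, or the sets $F_i$, or none of them. She knows nothing else. Only the states and types compatible with her information are considered.

\medskip\noindent\textbf{Mechanism}\medskip

Each agent reports a type $m_i$. The reports need not agree with one another. A mechanism $g$ maps each message profile $\bm m$ to a vector $p=g(\bm m)\in[0,1]^V$ with $p(V)\le1$, where $p(A)=\sum_{j\in A}p_j$. It is \emph{efficient} if $p(N)=1$ at the truthful profile of every state with $N\ne\varnothing$. It is \emph{exhaustive} if $p(V)=1$ at every profile, and \emph{simple} if it depends only on the reported sets of needy agents.

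We say that $i$ \emph{names} the smallest element of the needy set she reports, and that she names agent $1$ if this set is empty. At a truthful profile with $N\neq\varnothing$, everyone names the same needy agent.

\medskip\noindent\textbf{Preferences}\medskip

Agent $i$ compares outcomes first by $p_i$ and then by the utility
\[
u_i(p)=w_f\,p(F_i)-w_e\,p(E_i),
\]
where $w_f,w_e>0$ are fixed weights. Every type wants to maximize $p_i$. So $g$ is DSIC if and only if, whenever $p=g(\bm m)$ and $p'=g(m'_i,\bm m_{-i})$,
\begin{equation}\label{eq:dsic}
p_i=p'_i\qquad\text{and}\qquad u_i(p)\ge u_i(p'),
\end{equation}
where $u_i$ is the utility of type $m_i$. In particular, an agent who changes only her reported needy set leaves the utility of her reported type unchanged. A mechanism is \emph{ordinal} if it is DSIC for all positive weights.

\section{Known Relationships Networks}

In this section the planner knows one kind of relationship. All the results hold for any fixed weights, except that Theorem~\ref{th:hard} takes them to be rational.

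\subsection{The planner knows the sets $I_i$}

Theorem 1 of \cite{bdd} shows that the following condition is sufficient.

\medskip
\textbf{Intersection Condition I}: $I_i\cap I_j\ne\varnothing$ for all $i,j\in V$.
\medskip

It is also necessary, even if the planner asks who is a friend and who is an enemy.

\begin{theorem}\label{th:I}
Suppose the planner knows only the sets $I_i$. An efficient DSIC mechanism exists if and only if Intersection Condition I holds. In that case it can be chosen deterministic, simple and ordinal.
\end{theorem}

\begin{proof}
Suppose the condition holds, and select $j$ if and only if every agent in $I_j$ names $j$. At most one agent is selected, since any two have a common impartial. The report of $i$ affects only the probabilities of agents in $I_i$, so the mechanism is ordinal. It is clearly efficient.

Conversely, let $g$ be efficient and DSIC. For $a\in V$, consider the state in which $N=\{a\}$, the non-impartial pairs containing $a$ are enemies, and all other non-impartial pairs are friends. Let $\bm m^a$ be its truthful profile, so that $g_a(\bm m^a)=1$. Change the messages of the agents outside $I_a$ arbitrarily, one at a time. Agent $a$ cannot change her own probability. Any other agent $i\notin I_a$ has $a$ as her only enemy, and has utility $-w_e$ before her change. By \eqref{eq:dsic} the new outcome $p'$ satisfies $-w_e\ge u_i(p')\ge-w_ep'_a$, and so $p'_a=1$.

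Thus $g_a=1$ at every profile that agrees with $\bm m^a$ on $I_a$. If $I_a\cap I_b=\varnothing$ for some $a\ne b$, there is a profile with $g_a=g_b=1$, which is impossible.
\end{proof}

\subsection{The planner knows the sets $E_i$ or the sets $F_i$}

We treat the two cases together. Let $S_i=E_i$ in \emph{scenario E} and $S_i=F_i$ in \emph{scenario F}. The planner knows the graph $\Gamma$ in which $i$ is \emph{linked} to the agents in $S_i$, her \emph{neighbours}. An unlinked pair can have one of two relationships, and we call the worse one \emph{cold}. Cold pairs are impartials in scenario E and enemies in scenario F. A type of $i$ is then a needy set together with a set $C$ of cold partners, and its utility is
\begin{equation}\label{eq:util}
u_i^C(p)=\sigma\,p(S_i)+\beta\,p\bigl(V\setminus(S_i\cup\{i\})\bigr)-\gamma\,p(C).
\end{equation}
Here $(\sigma,\beta,\gamma)$ equals $(-w_e,w_f,w_f)$ in scenario E and $(w_f,0,w_e)$ in scenario F. In both, $\sigma\ne0$, $\sigma\ne\beta$ and $\gamma>0$.

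A \emph{local rule} is an exhaustive mechanism in which, for every $j$, the probability $g_j$ depends only on whom the agents in $S_j$ name, and equals $1$ when they all name $j$.

\begin{lemma}\label{lem:local}
Every local rule is efficient, simple and ordinal. If a simple, efficient DSIC mechanism exists, then so does a local rule.
\end{lemma}

\begin{proof}
Under a local rule, $i$ can affect only the probabilities of agents in $S_i$. She cannot affect their sum, because the rule is exhaustive. So the rule is ordinal, and the other two properties are immediate.

For the second statement, restrict the mechanism to singleton reports. Let $\Delta$ be the change in the outcome when $i$ changes her report. The mechanism is simple, so $u_i^C(\Delta)=0$ for every possible $C$. Comparing $C=\varnothing$ with $C=\{j\}$ gives $\Delta_j=0$ for every $j\notin S_i\cup\{i\}$. Also $\Delta_i=0$, and then \eqref{eq:util} gives $\Delta(S_i)=0$. Hence $g_j$ depends only on the reports of $S_j$, and the total probability is constant. Efficiency at the unanimous profiles completes the proof.
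\end{proof}

Intersection Conditions E($k$) and F($k$) of \cite{bdd} require that $S_i\cap S_j\cap S_k\ne\varnothing$ for all $i,j\ne k$. Under them the grant rests with the sink $k$ until another agent is chosen. We let the grant travel along a tree instead. For $P\subseteq V$, write $S(P)=\bigcap_{j\in P}S_j$.

\medskip
\textbf{Intersection Condition T}: There is a tree with vertex set $V$ such that $S(P)\ne\varnothing$ for every path $P$ of the tree.
\medskip

The tree need not be a subgraph of $\Gamma$. A star with centre $k$ gives E($k$) and F($k$).

\begin{theorem}\label{th:tree}
In either scenario, if Intersection Condition T holds, then there is a deterministic local rule, and hence an efficient DSIC mechanism.
\end{theorem}

\begin{proof}
Root the tree at any $k$. Let $D_v$ consist of $v$ and her descendants, and let $[a,b]$ denote the path from $a$ to $b$. Put $r_k=1$. For $v\ne k$ with parent $v'$, put $r_v=1$ if some $a\in D_v$ is named by every agent in $S([a,v'])$, and $r_v=0$ otherwise. Define
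\[
g_v=r_v-\sum_{c\text{ child of }v}r_c .
\]
If $r_c=1$ for a child $c$ of $v$, then $r_v=1$, because extending a path can only shrink its set of common neighbours. Two children cannot both have $r_c=1$: if $a$ and $b$ were their witnesses, an agent in $S([a,b])$ would name both. So $g_v\in\{0,1\}$, and $\sum_vg_v=r_k=1$. Every term in $g_v$ depends only on agents in $S_v$. Finally, if everyone names $a$, then $r_v=1$ exactly when $a\in D_v$, and so $g_a=1$.
\end{proof}

\begin{remark}
Condition T is strictly weaker than the conditions of \cite{bdd}. Take twelve agents $1,2,3,4,u,v$ and $y_{ij}$, $1\le i<j\le4$. Link the agents $y_{ij}$ to one another, and link $y_{ij}$ to $i$ and $j$. Link $u$ to every $y_{ij}$ except $y_{34}$, and $v$ to every $y_{ij}$ except $y_{12}$. The triples $\{1,2,v\}$, $\{3,4,u\}$ and $\{i,j,y_{ij}\}$ have no common neighbour and together cover $V$. So no agent can be a sink.

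Now form the tree with the edge $uv$, with $3$ and $4$ attached to $v$, and with the other eight agents attached to $u$. The path between $i,j\in\{1,2,3,4\}$ has the common neighbour $y_{ij}$. Every other path between two leaves has a common neighbour among $y_{13},y_{14},y_{23},y_{24}$. So Condition T holds. If the links are enmities and all other pairs are impartial, then $y_{13}$ and $y_{24}$ have no common impartial. This network therefore violates all three conditions of \cite{bdd} and still admits an efficient DSIC mechanism.
\end{remark}

We next give an exact condition. For each $j$, let $\mu_j$ be a probability distribution on $V^{S_j}$, the set of profiles of names of the neighbours of $j$. Call the family $(\mu_j)$ \emph{consistent} if $\mu_i$ and $\mu_j$ have the same marginal on $S_i\cap S_j$ for all $i,j$. Let $A_j$ be the event that all agents in $S_j$ name $j$.

\medskip
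\textbf{Exclusivity Condition}: $\sum_{j\in V}\mu_j(A_j)\le1$ for every consistent family $(\mu_j)$.
\medskip

\begin{theorem}\label{th:dual}
In either scenario, a simple, efficient DSIC mechanism exists if and only if the Exclusivity Condition holds.
\end{theorem}

\begin{proof}
Let $U_j$ be the space of real functions on $V^V$ that depend only on the coordinates in $S_j$, and let $U_j^+$ be its cone of nonnegative functions. Put $U=\sum_jU_j$ and $\mathcal K=\sum_jU_j^+$. By considering the functions $g_j-\mathbf 1_{A_j}$, we see that a local rule exists if and only if
\[
f=1-\sum_j\mathbf 1_{A_j}
\]
belongs to $\mathcal K$. This cone is finitely generated. By Farkas' lemma, $f\in\mathcal K$ if and only if $\varphi(f)\ge0$ for every linear functional $\varphi$ on $U$ that is nonnegative on $\mathcal K$. Such a functional has $0\le\varphi(\mathbf 1_{A_j})\le\varphi(1)$, so it suffices to consider those with $\varphi(1)=1$.

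Restricting such a $\varphi$ to the spaces $U_j$ gives a consistent family. Every consistent family arises in this way. Indeed, the products $\prod_{i\in B}\mathbf 1[i\text{ names }a_i]$, with $B\subseteq V$ and all $a_i\ne1$, are linearly independent, and those with $B\subseteq S_j$ form a basis of $U_j$. A consistent family gives each of these products in $U$ a single expectation, and this defines $\varphi$. Since $\varphi(f)=1-\sum_j\mu_j(A_j)$, the theorem follows from Lemma~\ref{lem:local}.
\end{proof}

\subsection{The complexity of existence}

One might hope for a condition as easy to check as the one in Theorem~\ref{th:I}. The next result rules this out. Recall that EXPTIME is the class of problems decidable in time $2^{\mathrm{poly}}$, and that it strictly contains P \cite{hs}.

\begin{theorem}\label{th:hard}
Fix either scenario and any positive rational weights. Deciding whether a graph $\Gamma$ admits an efficient DSIC mechanism is EXPTIME-complete. The same is true if the mechanism must be simple. In neither case is there a necessary and sufficient condition that can be checked in polynomial time.
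\end{theorem}

The proof passes through two auxiliary problems. An instance of the \emph{derivation problem} is a formula $\Phi(v_1,v_2,v_3,y)$ in conjunctive normal form, where $v_1,v_2,v_3$ are bit strings of a common positive length and $y$ is a further bit string. Write $\bm0$ and $\bm1$ for the constant strings. Let $D$ be the smallest set that contains $\bm0$ and contains $v_3$ whenever $v_1,v_2\in D$ and $\Phi(v_1,v_2,v_3,y)$ holds for some $y$. The question is whether $\bm1\in D$.

This problem is EXPTIME-hard. By Chandra, Kozen and Stockmeyer \cite{cks}, every language in EXPTIME is accepted by an alternating Turing machine that uses polynomial space. We may assume that each non-halting configuration has two successors. Code the configurations by strings other than $\bm0$ and $\bm1$. Derive each accepting configuration from $(\bm0,\bm0)$, each universal one from its two successors, and each existential one from two copies of a successor. Derive $\bm1$ from two copies of the initial configuration. A circuit of polynomial size recognizes these rules, and $\Phi$ says that $y$ lists the gate values of an accepting run of that circuit.

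An instance of the \emph{covering problem} consists of a set $X$ of at least three Boolean variables and a list of \emph{terms}, that is, consistent conjunctions of literals. Each term $t$ comes with a set $X_t\subseteq X$ of variables that it \emph{reads}, which includes those occurring in it. A \emph{cover} gives weights $h_t(\alpha)\ge0$ at each truth assignment $\alpha$, such that $\sum_th_t(\alpha)=1$ and $h_t(\alpha)=0$ unless $\alpha$ satisfies $t$. The cover is
\begin{itemize}
\item \emph{strong} if each $h_t$ takes values in $\{0,1\}$ and depends only on the variables in $X_t$;
\item \emph{weak} if, for each $x\in X$, the sum $\sum_{t:\,x\notin X_t}h_t(\alpha)$ does not depend on the value of $x$.
\end{itemize}

\begin{lemma}\label{lem:cover}
From $\Phi$ one can construct in polynomial time a covering instance that has a strong cover if $\bm1\notin D$, and no weak cover if $\bm1\in D$.
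\end{lemma}

\begin{proof}
The variables are the bits of $v_1,v_2,v_3,y$, two bits $\tau=\tau_1\tau_2$, and a binary variable $s\in\{1,2\}$. Call an assignment \emph{critical} if one of the following holds:
\begin{itemize}
\item[(a)] $\tau=10$, $s=1$ and $v_1=v_3$;
\item[(b)] $\tau=01$, $s=2$ and $v_2=v_3$;
\item[(c)] $\tau=00$, and $v_3=\bm0$ or $\Phi(v_1,v_2,v_3,y)$ holds.
\end{itemize}
There are six classes of terms.
\begin{center}
\begin{tabular}{lll}
class & reads & is available when\\ \hline
$P_1$ & $v_1,\tau$ & $\tau=10$\\
$P_2$ & $v_2,\tau$ & $\tau=01$\\
$P_3$ & $v_3,\tau$ & $\tau=00$ and $v_3\ne\bm1$\\
$Q_1$ & everything but $\tau_1$ & $\tau_2=0$ and $v_3\ne\bm0$\\
$Q_2$ & everything but $\tau_2$ & $\tau_1=0$ and $v_3\ne\bm0$\\
$O$ & everything & the assignment is not critical
\end{tabular}
\end{center}
Each condition in the last column has a disjunctive normal form of polynomial size. For $O$ this uses that $\Phi$ is in conjunctive normal form. The terms of that form are the terms of the class.

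Suppose $\bm1\notin D$. Activate $P_j$ when it is available and $v_j\in D$. Activate $Q_j$ when it is available, $v_3\notin D$, $v_j\notin D$, and either $s=j$ or $v_{3-j}\in D$. No two of these five classes are active together. Activate $O$ when none of them is.

We check that $O$ is not active at a critical assignment. In cases (a) and (b), $P_s$ is active if $v_3\in D$, and $Q_s$ is active otherwise. In case (c), $P_3$ is active if $v_3\in D$. If $v_3\notin D$, then $\Phi$ holds, so $v_1\notin D$ or $v_2\notin D$, and one of $Q_1,Q_2$ is active. Thus exactly one class is active at each assignment, and it is available. Whether a class is active depends only on what it reads. Giving weight $1$ to the first satisfied term of the active class yields a strong cover.

Now take any weak cover. The terms that do not read $\tau_j$ are those of $Q_j$, so the total weight of $Q_j$ does not depend on $\tau_j$. Let $\pi_1,\pi_2,\pi_3$ be the total weights of $P_1,P_2,P_3$ at $\tau=10,01,00$ respectively. A variable outside $\tau$ is read by $Q_1$, $Q_2$ and $O$, and at each value of $\tau$ at most one of $P_1,P_2,P_3$ is available. Hence $\pi_j$ is a function of $v_j$ alone.

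If $\pi_3(v)=1$, then $\pi_j(v)=1$ for $j=1,2$. To see this, take $v_j=v_3=v$, $s=j$ and $\tau=00$. There $Q_j$ has weight $0$. It still has weight $0$ after $\tau_j$ is flipped, and the only other available class is then $P_j$.

We show by induction that $\pi_3=1$ on $D$. At $\tau=00$ and $v_3=\bm0$ only $P_3$ is available, so $\pi_3(\bm0)=1$. Suppose $\pi_3(v_1)=\pi_3(v_2)=1$ and $\Phi(v_1,v_2,v_3,y)$ holds. Then $\pi_1(v_1)=\pi_2(v_2)=1$. So $Q_1$ has weight $0$ at $\tau=10$, and $Q_2$ has weight $0$ at $\tau=01$. Both therefore have weight $0$ at $\tau=00$, where $O$ is unavailable, and so $\pi_3(v_3)=1$. Since $\pi_3(\bm1)=0$, we conclude that $\bm1\notin D$.
\end{proof}

We now turn a covering instance into a graph $\Gamma$. Let $L$ be the set of literals, and let $x(\ell)$ be the variable of $\ell\in L$. Fix a tournament on $X$ in which every variable is beaten by some other variable. Let $R_\ell$ be the set of literals whose variable beats $x(\ell)$. The agents are:
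\begin{itemize}
\item the variables, the literals and the terms;
\item a \emph{helper} $b_x$ for each variable $x$;
\item a \emph{switch} $z(\ell,\ell')$ for each $(\ell,\ell')\in L\times L$;
\item a \emph{judge} $e(\ell,\ell')$ for each $\ell\in L$ and $\ell'\in R_\ell$.
\end{itemize}
So there is exactly one judge between any two literals of different variables. Put $J_\ell=\{e(\ell,\ell'):\ell'\in R_\ell\}$. Let $Y_\ell$ consist of the switches having $\ell$ as one of their indices, the terms that do not contain the negation of $\ell$, and the helpers $b_x$ for which $x$ equals or beats $x(\ell)$. The links are exactly the following.
\begin{itemize}
\item[(i)] The judge $e(\ell,\ell')$ is linked to $\ell$, to $\ell'$ and to every agent in $Y_\ell$.
\item[(ii)] The variable $x$ is linked to her two literals, to all helpers and to the terms that read $x$.
\item[(iii)] The switch $z(\ell,\ell')$ is linked to $\ell$, to all other switches, and to all variables, terms and helpers.
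\end{itemize}
Note that any two agents who are not both literals have a common neighbour among the switches.

\begin{lemma}\label{lem:yes}
If there is a strong cover, then $\Gamma$ has a deterministic local rule.
\end{lemma}

\begin{proof}
A literal is \emph{unanimous} if all her neighbours name her. Any other agent is \emph{called} if all the switches linked to her name her. At most one agent is called, and if one is, we select her.

Otherwise, let $\alpha$ make $x$ true exactly when agent $x$ names her positive literal. Let $t$ be the term with $h_t(\alpha)=1$, and let $L_t$ be the set of literals whose negation is not in $t$. A literal in $L_t$ \emph{leads} if she is named by every judge between her and another literal in $L_t$. All leading literals belong to the same variable. If no literal leads, select $t$. If a literal of $x$ leads, select the unanimous literal of $x$ if there is one, and $b_x$ if there is none. The two literals of $x$ cannot both be unanimous, as both are linked to $x$.

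This selects exactly one agent. Suppose $\ell$ is unanimous. Then nobody is called, since $\ell$ shares a switch with every agent who is not a literal. Also $\ell$ is true under $\alpha$, so $\ell\in L_t$, and she leads. Thus a literal is selected if and only if she is unanimous. A variable, judge or switch is selected if and only if she is called.

Terms and helpers are linked to all switches, whose reports determine who is called. When nobody is called, $t$ is selected if and only if $h_t(\alpha)=1$ and no literal in $L_t$ leads. This depends only on the variables in $X_t$ and on the judges in the sets $J_\ell$ with $\ell\in L_t$, all of whom are linked to $t$. The selection of $b_x$ depends only on the switches, the variables, and the judges linked to a literal of $x$. All of these are linked to $b_x$. Finally, every agent is selected when all her neighbours name her.
\end{proof}

\begin{lemma}\label{lem:no}
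In either scenario and for any weights, if $\Gamma$ admits an efficient DSIC mechanism $g$, then there is a weak cover.
\end{lemma}

\begin{proof}
Suppose an agent replaces a message with cold set $C$ by one with cold set $C'$, and the outcome moves from $p$ to $p'$. Adding the incentive constraints of the two types and using \eqref{eq:util} gives
\begin{equation}\label{eq:mon}
p'(C)-p'(C')\ge p(C)-p(C').
\end{equation}

For each assignment $\alpha$ define a profile $\bm m^\alpha$. Each variable reports her true literal as the only needy agent. The judge $e(\ell,\ell')$ reports $\{\ell'\}$, the switch $z(\ell,\ell')$ reports $\{\ell\}$, and all other agents report $\varnothing$. Each literal reports as cold exactly the judges who are not linked to her. All other agents report an empty cold set.

Let $W_\ell=\{\ell\}\cup R_\ell\cup Y_\ell$. We claim that $g(\bm m^\alpha)$ gives probability $1$ to $W_\ell$ for every literal $\ell$ that is true under $\alpha$.

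Consider the state with $N=\{\ell\}$ whose cold pairs are the unlinked pairs containing $\ell$ and the unlinked pairs between $J_\ell$ and $R_\ell$. At its truthful profile $g_\ell=1$. The neighbours of $\ell$ outside $J_\ell$ already send their messages in $\bm m^\alpha$. We move the other agents to their messages in $\bm m^\alpha$, one at a time.

First move $\ell$, who cannot affect $g_\ell$. Next move the agents who are not linked to $\ell$. Each of them has $C\setminus C'=\{\ell\}$, so \eqref{eq:mon} shows that $g_\ell$ remains $1$.

Last, move the judges $i\in J_\ell$. For each of them $C'=\varnothing$, and $W_\ell$ is the disjoint union of $S_i$ and $C$. Suppose $p(W_\ell)=1$ before her move. By \eqref{eq:mon}, $p'(C)\ge p(C)$. We also have $p'(S_i)\ge p(S_i)$. In scenario F this is the incentive constraint of her new type. In scenario E it follows from that of her old type, since
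\[
-w_e\,p(S_i)=u_i^C(p)\ge u_i^C(p')\ge-w_e\,p'(S_i).
\]
Hence $p'(W_\ell)=1$, and the claim follows.

Now consider which agents lie in $W_\ell$ for every true $\ell$. Variables and judges lie in none of these sets. A switch lies in at most two, and there are at least three true literals. The helper and the literals of a variable $x$ are outside $W_\ell$ when $\ell$ is the true literal of a variable that beats $x$. A term lies in all these sets only if $\alpha$ satisfies it. Therefore $h_t(\alpha)=g_t(\bm m^\alpha)$ is a cover.

Flipping the value of $x$ changes only the needy set reported by agent $x$, so her utility is unchanged. All the probability is on the terms, so this utility is $\sigma\,p(S_x)+\beta\,(1-p(S_x))$. As $\sigma\ne\beta$, the quantity $1-p(S_x)=\sum_{t:\,x\notin X_t}h_t(\alpha)$ is unchanged. The cover is weak.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
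There are at most $4^{n^2}$ message profiles. Efficiency, simplicity and \eqref{eq:dsic} are linear constraints on $g$. Both problems are thus linear programs of size $2^{O(n^2)}$, and lie in EXPTIME.

Given $\Phi$, construct the covering instance and then $\Gamma$, in polynomial time. If $\bm1\notin D$, then Lemmas~\ref{lem:local}, \ref{lem:cover} and~\ref{lem:yes} give a simple, efficient DSIC mechanism. If $\bm1\in D$, then by Lemmas~\ref{lem:cover} and~\ref{lem:no} there is no efficient DSIC mechanism of any kind. Since EXPTIME is closed under complement, both problems are EXPTIME-hard. The last statement follows from $\mathrm P\ne\mathrm{EXPTIME}$.
\end{proof}

\begin{remark}
The reduction also proves hardness for deterministic mechanisms and for ordinal mechanisms. Moreover, unless $\mathrm{NP}=\mathrm{EXPTIME}$, existence cannot be characterized by the presence of any structure of polynomial size that is verifiable in polynomial time, such as the tree in Condition T.
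\end{remark}

\section{Unknown Relationships Networks}

Suppose now that the planner knows no relationships. As in the comparison of second-best mechanisms in \cite{bdd}, agents are needy independently with a fixed probability $q\in(0,1)$. The \emph{error} of $g$ on the network $G$ is
\[
\varepsilon(g,G)=1-\Ex\,p(N),
\]
where $p$ is the outcome at the truthful profile. Let $\varepsilon(g)=\max_G\varepsilon(g,G)$. Write $\lambda=\ln(1/q)$ and $H_s=\sum_{r=1}^s1/r$, with $H_0=0$. Call a network \emph{dichotomous} if, for each $i$, at least one of $F_i$, $I_i$, $E_i$ is empty.

A random dictator does badly when she has few friends, since all of them may fail to be needy. We therefore make her spread her choice over many agents. Let $K=\lceil q(n-1)/6\rceil$. The \emph{harmonic random dictatorship} $g^{\mathrm H}$ draws an agent uniformly at random. Using her report, it lists her friends, then her impartials, then her enemies. Within each class the needy agents come first, and remaining ties are broken by index. For $r\le K$, the agent in position $r$ is selected with probability $1/(rH_K)$.

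\begin{theorem}\label{th:rate}
\begin{itemize}
\item[(i)] The mechanism $g^{\mathrm H}$ is ordinal and exhaustive, and on every network $G$,
\[
\varepsilon(g^{\mathrm H},G)\le\frac{2\lambda}{H_K}+e^{-q(n-1)/24}.
\]
If $G$ is dichotomous, the factor $2$ can be dropped.
\item[(ii)] For any weights and any DSIC mechanism $g$, there is a dichotomous network $G$ with
\[
\varepsilon(g,G)\ge\frac{\lambda}{\lambda+H_n}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) The mechanism is exhaustive by construction. The report of an agent matters only when she is the dictator, and she is then never selected. A truthful report lists the others in nonincreasing order of utility, and the probabilities are nonincreasing along the list. So $g^{\mathrm H}$ is ordinal.

Fix the dictator and one of her three classes. Let it have $s$ members, of whom $B_s$ are needy. Its other members receive probability at most $(H_s-H_{B_s})/H_K$ in total. We have
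\[
\Ex H_{B_s}-\Ex H_{B_{s-1}}=q\,\Ex\frac1{B_{s-1}+1}=\frac{1-(1-q)^s}{s},
\]
and hence $\Ex(H_s-H_{B_s})=\sum_{r=1}^s(1-q)^r/r\le\lambda$. So each class contributes at most $\lambda/H_K$ to the error.

The largest class has $s\ge(n-1)/3$. It contributes nothing unless $B_s<K$, which implies $B_s<qs/2$. By the Chernoff bound this has probability at most $e^{-qs/8}\le e^{-q(n-1)/24}$. There are at most two other nonempty classes, and at most one if $G$ is dichotomous.

(ii) Let $\varepsilon$ be the largest error of $g$ on a dichotomous network. For $S\subseteq V$, let $\Psi(S)$ be the largest probability that $g$ gives to $S$ at any message profile. Let $G_S$ be the dichotomous network in which pairs inside $S$ are friends, pairs outside $S$ are enemies, and all other pairs are impartial.

Fix $N$ and start from a profile that attains $\Psi(S)$. Move the members of $S$, one at a time, to their truthful messages at $(G_S,N)$. By \eqref{eq:dsic}, $p(S)$ does not fall, so afterwards $p(V\setminus S)\le1-\Psi(S)$. Now move the other agents. By \eqref{eq:dsic}, $p(V\setminus S)$ does not rise. At the truthful profile we therefore have $p(N)\le1-\Psi(S)+\Psi(S\cap N)$. Taking expectations,
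\begin{equation}\label{eq:step}
\Psi(S)-\Ex\,\Psi(S\cap N)\le\varepsilon .
\end{equation}
For $S=\varnothing$ the left side is $0$.

Let $S^r$ be the intersection of $S$ with $r$ independent copies of $N$, and let $s=|S|$. Then
\[
\sum_{r\ge1}\Pr(S^r\ne\varnothing)\le\int_0^\infty\bigl(1-(1-e^{-\lambda r})^s\bigr)\,dr=\frac{H_s}{\lambda}.
\]
Applying \eqref{eq:step} to $S^1,S^2,\ldots$ and summing gives
\begin{equation}\label{eq:sum}
\Ex\,\Psi(S\cap N)\le\varepsilon H_s/\lambda,\qquad\text{and so}\qquad\Psi(S)\le\varepsilon(1+H_s/\lambda).
\end{equation}
Since $p(N)\le\Psi(N)$ at every profile, we obtain $1-\varepsilon\le\Ex\,\Psi(N)\le\varepsilon H_n/\lambda$, as required.
\end{proof}

Both $H_K$ and $H_n$ equal $\ln n+O(1)$. So $g^{\mathrm H}$ is asymptotically optimal on dichotomous networks, and within a factor two in general. For ordinal and exhaustive mechanisms, the factor two cannot be avoided.

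\begin{theorem}\label{th:two}
Fix $q\in(0,1)$. As $n\to\infty$, the minimum of $\varepsilon(g)$ over ordinal and exhaustive mechanisms is $(2+o(1))\lambda/\ln n$.
\end{theorem}

The proof uses networks in which most agents share the same three classes, and so incur the loss in \eqref{eq:step} twice. Because relationships are symmetric, the remaining agents have different preferences. We first show that they have little influence.

Averaging $g$ over all relabellings of the agents keeps it ordinal and exhaustive, and does not increase $\varepsilon(g)$. We may thus assume that $g$ is \emph{symmetric}, meaning that it commutes with relabellings. Then $\Psi(S)=\psi(|S|)$ for a nondecreasing function $\psi$ with $\psi(n)=1$.

Say that a message of $i$ \emph{favours} $A\subseteq V$ if $A\setminus\{i\}$ equals the reported $F_i$ or the reported $F_i\cup I_i$. Letting $w_f/w_e$ tend to infinity and to zero in \eqref{eq:dsic} shows that every message maximizes the probability of the reported friends and minimizes that of the reported enemies. Since $g$ is exhaustive and $i$ cannot affect $p_i$, a message that favours $A$ maximizes $p(A)$ among the messages of $i$. A message that favours $V\setminus A$ minimizes it.

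\begin{lemma}\label{lem:small}
Let $g$ be ordinal, exhaustive and symmetric. Let $A\subseteq T\subseteq V$, with $0<t=|T|<n$. If the messages of all agents outside $T$ favour $A$, then $p(A)\ge\Psi(A)-2t/(n-t)$.
\end{lemma}

\begin{proof}
For any sets $B$ and $C$, let $f(B,C)$ be the probability of $B$ when the agents in $C$ favour $B$ and the others favour $V\setminus B$. By the preceding paragraph, this does not depend on which such messages are sent. It is nondecreasing in $C$, it is the least probability of $B$ when the agents in $C$ favour $B$, and $f(B,V)=\Psi(B)$. Put
\[
\delta_C(B)=f(B,V)-f(B,V\setminus C)-f(B,C)+f(B,\varnothing).
\]
Then $\delta_C(B)\le1$. Also $\delta_C(V\setminus B)=-\delta_C(B)$, because $f(V\setminus B,C)=1-f(B,V\setminus C)$.

We claim that $\delta_C$ is additive. Partition $V$ into blocks $B_1,B_2,B_3$. A ranking of the blocks defines a message for each agent: omitting herself, she reports the top block as friends, the middle block as impartials and the bottom block as enemies, with an empty needy set. Let the agents in $C$ use one ranking and the others a second ranking, and consider the three block probabilities.

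Swapping two adjacent blocks in either ranking does not change the probability of the third, which stays at the top or at the bottom. So the second difference obtained by swapping one pair in the first ranking and a \emph{different} pair in the second vanishes for two blocks, and hence for all three. It follows that the effect of swapping $B_a$ and $B_b$ in one ranking depends on the other ranking only through its order of $B_a$ and $B_b$.

Let $d_{ab}$ be the second difference of $p(B_a)$ when $B_a$ moves from just below to just above $B_b$ in the two rankings. By what we have shown, it does not depend on the position of the third block in either ranking. Moreover $d_{ba}=-d_{ab}$. Moving $B_a$ from the bottom to the top of both rankings gives $\delta_C(B_a)=\sum_{b\ne a}d_{ab}$. Hence $\sum_a\delta_C(B_a)=0$, and so $\delta_C(B_1\cup B_2)=-\delta_C(B_3)=\delta_C(B_1)+\delta_C(B_2)$. This proves the claim.

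Take $j\in T$. She cannot affect her own probability, so $\delta_T(\{j\})=\delta_{T\setminus\{j\}}(\{j\})$. By symmetry, $\delta_{T\setminus\{j\}}$ takes this same value on each of the $n-t+1$ singletons outside $T\setminus\{j\}$. By additivity these values sum to at most $1$. Using additivity again, $\delta_T(A)\le t/(n-t)$.

Next take $\lfloor n/t\rfloor$ disjoint copies of the pair $A\subseteq T$, and let each copy of $T$ favour its copy of $A$. Each copy of $A$ receives probability at least $f(A,T)$, so $f(A,T)\le1/\lfloor n/t\rfloor\le t/(n-t)$. Finally,
\[
\Psi(A)-p(A)\le f(A,V)-f(A,V\setminus T)\le\delta_T(A)+f(A,T)\le\frac{2t}{n-t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
The upper bound is Theorem~\ref{th:rate}(i). For the lower bound, let $g$ be ordinal, exhaustive and symmetric, and let $\varepsilon=\varepsilon(g)$. Inequalities \eqref{eq:step} and \eqref{eq:sum} hold with this $\varepsilon$.

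Take $S\subseteq T$, of sizes $s$ and $t$, with $0<t<n$. Let the pairs that meet $S$ be friends, the other pairs that meet $T$ be impartial, and the remaining pairs be enemies. The truthful message of each agent outside $T$ favours both $S$ and $T$. The agents in $T\setminus N$ receive probability
\[
p(S)-p(S\cap N)+p(T)-p\bigl(S\cup(T\cap N)\bigr).
\]
So Lemma~\ref{lem:small} gives
\begin{equation}\label{eq:two}
\varepsilon\ge\psi(s)-\Ex\,\psi(|S\cap N|)+\psi(t)-\Ex\,\psi\bigl(|S\cup(T\cap N)|\bigr)-\frac{4t}{n-t}.
\end{equation}

Fix $c\in(q,1)$ and let $n$ be large. The constants below depend only on $c$ and $q$. Put $s_k=\lceil c^kn\rceil$ and $\Delta_k=\psi(s_k)-\psi(s_{k+1})$. Let $M$ be the largest integer with $c^{2M}n\ge\ln^2n$, so that
\[
M=(1+o(1))\frac{\ln n}{2\ln(1/c)}.
\]
For $0\le k<M$, take $t=s_k$ and $s=s_{k+M}$. Then $s\ge\ln^2n$, and $s/t\le2c^M=o(1)$. By Hoeffding's inequality, except with probability $e^{-\Omega(\ln^2n)}$,
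\[
|S\cap N|\le s_{k+M+1}\qquad\text{and}\qquad|S\cup(T\cap N)|\le s_{k+1}.
\]
If $s_k\le n/\ln^2n$, then \eqref{eq:two} gives $\Delta_k+\Delta_{k+M}\le\varepsilon+O(1/\ln^2n)$. There are $O(\ln\ln n)$ other values of $k$. For these, \eqref{eq:step} applied to $S$ and to $T$ gives the same bound with $2\varepsilon$ in place of $\varepsilon$. Also $s_{2M}=O(\ln^2n)$, so $\psi(s_{2M})\le\varepsilon\cdot O(\ln\ln n)$ by \eqref{eq:sum}. Adding up,
\[
1=\psi(n)=\psi(s_{2M})+\sum_{k=0}^{M-1}(\Delta_k+\Delta_{k+M})\le\bigl(M+O(\ln\ln n)\bigr)\varepsilon+O(1/\ln n).
\]
Thus $\varepsilon\ge(2-o(1))\ln(1/c)/\ln n$. Letting $c$ decrease to $q$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{acin}
Antonio Ac\'in, Tobias Fritz, Anthony Leverrier, and Ana Bel\'en Sainz.
\newblock A combinatorial approach to nonlocality and contextuality.
\newblock {\em Communications in Mathematical Physics}, 334(2):533--628, 2015.

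\bibitem{alon}
Noga Alon, Felix Fischer, Ariel Procaccia, and Moshe Tennenholtz.
\newblock Sum of us: Strategyproof selection from the selectors.
\newblock In {\em Proceedings of the 13th Conference on Theoretical Aspects of Rationality and Knowledge}, pages 101--110, 2011.

\bibitem{amoros}
Pablo Amor\'os.
\newblock Eliciting socially optimal rankings from unfair jurors.
\newblock {\em Journal of Economic Theory}, 144(3):1211--1226, 2009.

\bibitem{barbera}
Salvador Barber\`a.
\newblock Majority and positional voting in a probabilistic framework.
\newblock {\em Review of Economic Studies}, 46(2):379--389, 1979.

\bibitem{bdd}
Francis Bloch, Bhaskar Dutta, and Marcin Dziubi\'nski.
\newblock Peer selection with friends and enemies.
\newblock arXiv:2511.11157, 2025.

\bibitem{bo}
Francis Bloch and Matthew Olckers.
\newblock Friend-based ranking.
\newblock {\em American Economic Journal: Microeconomics}, 14(2):176--214, 2022.

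\bibitem{boutilier}
Craig Boutilier, Ioannis Caragiannis, Simi Haber, Tyler Lu, Ariel Procaccia, and Or Sheffet.
\newblock Optimal social choice functions: A utilitarian view.
\newblock {\em Artificial Intelligence}, 227:190--213, 2015.

\bibitem{cks}
Ashok Chandra, Dexter Kozen, and Larry Stockmeyer.
\newblock Alternation.
\newblock {\em Journal of the ACM}, 28(1):114--133, 1981.

\bibitem{cook}
Stephen Cook.
\newblock An observation on time-storage trade off.
\newblock {\em Journal of Computer and System Sciences}, 9(3):308--316, 1974.

\bibitem{gibbard}
Allan Gibbard.
\newblock Manipulation of schemes that mix voting with chance.
\newblock {\em Econometrica}, 45(3):665--681, 1977.

\bibitem{hs}
Juris Hartmanis and Richard Stearns.
\newblock On the computational complexity of algorithms.
\newblock {\em Transactions of the American Mathematical Society}, 117:285--306, 1965.

\bibitem{hm}
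Ron Holzman and Herv\'e Moulin.
\newblock Impartial nominations for a prize.
\newblock {\em Econometrica}, 81(1):173--196, 2013.

\bibitem{makihara}
Kohmei Makihara.
\newblock Robust mechanism design on networks with externalities.
\newblock arXiv:2609.35907, 2026.

\bibitem{np}
Axel Niemeyer and Justus Preusser.
\newblock Optimal allocation with peer information.
\newblock arXiv:2410.08954, 2024.

\end{thebibliography}

\end{document}
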